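# Exact Conditions for the Convergence of Best-Response Dynamics in Aggregative Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest decentralized way to seek an equilibrium of an aggregative congestion game is to let the players best respond one at a time. We determine the convex prices $c$ for which this works. In random order, the dynamics converge locally in every $N$-player game if $Xc''(X)<(2+\frac4{N-1})\,c'(X)$, and this constant is optimal. Convergence is global and geometric for all quadratic prices, and for all smooth increasing convex prices once the game is large. In cyclic order, the dynamics converge in every game if and only if the prices are affine, whatever damping is used. In charging games without utilities, the only additional case is that of exponential prices with a common offset. The results are applied to demand response.

## I. Introduction

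*a) Motivation.* In an aggregative congestion game, each of $N$ players spreads a demand over $T$ resources, and the unit price of a resource increases with its total load. The resources may be the links of a network, or the hours during which electric vehicles charge. Computing a Nash equilibrium (NE) is expensive when $N$ is large. Jacquot, Wan, Beaude and Oudjane [1] lower this cost by merging similar players, which introduces an error depending on their heterogeneity. They name distributed algorithms as a direction for further work.

The most basic distributed algorithm announces the current load and lets one player re-optimize her action. It needs no step size and no central knowledge of private constraints, and its fixed points are the exact equilibria. Its convergence has been studied since Orda, Rom and Shimkin [2]. We ask for which prices, and in which order of play, it can be trusted.

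*b) Related works.* Affine prices give a convex potential [3], and hence convergence. For general convex prices, convergence is known for two players on parallel links [4], [5]. It was conjectured for any number of players in [5], and the question is restated for charging games in [6]. Other positive results need a scalar aggregate [7] or a contractive best-response map [8]. Strong monotonicity alone does not make discrete best responses converge [9].

The closest work is by Harks [10]. He shows that the constant $2+\frac4{N-1}$ governs monotonicity, uniqueness of equilibria, and stability of continuous-time Frank–Wolfe dynamics. We show that it also governs exact best responses in random order. Our example of sharpness uses his extremal direction.

Affine and exponential functions also characterize the existence of pure equilibria in weighted unsplittable games [11]. There the exponentials share their rate, whereas here they share their offset. Cyclic and random orders are known to behave differently in coordinate descent [12] and in random finite games [13].

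*c) Main contributions.*

- We find the exact curvature threshold for local convergence in random order (Thm. 1). For polynomial prices, it lies at degree three.
- We prove global geometric convergence in random order for quadratic prices (Thm. 2). The number of players, the convex action sets and the concave utilities are arbitrary, so all networks are covered.
- We characterize the classes of prices for which the cyclic order always converges (Thm. 3). Every other class, however weakly curved, admits a strongly monotone game with a periodic orbit.
- For large games with smooth convex prices, we show that a bounded number of random best responses per player reduces the error by a constant factor (Thm. 4). The cyclic order can fail in the same games (Prop. 1).

*d) Structure.* Sec. II sets out the model and the dynamics. Sec. III contains the main results, and Sec. IV treats large games and demand response. Two technical lemmas are proved in the appendices.

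## II. Aggregative Congestion Games and Best Responses

### A. Model and equilibria

**Definition 1.** A *game* has players $n\in\{1,\dots,N\}$ and resources $t\in\{1,\dots,T\}$. Player $n$ chooses $x_n\in\mathcal X_n$. With $X=\sum_n x_n$, she minimizes
$$f_n(x)=\sum_t x_{n,t}\,c_t(X_t)-u_n(x_n).$$

The following is assumed throughout.

**Assumption 1.** i) Each $\mathcal X_n\subset\mathbb R_+^T$ is nonempty, convex and compact. ii) Each utility $u_n$ is continuous and concave. iii) Each $c_t$ is a *price*, that is, a convex $C^2$ function on $\mathbb R_+$ with $c_t'>0$.

**Example 1.** In a *charging game* [1], [6], the action sets are
$$\mathcal X_n=\Big\{x_n:\ \sum_t x_{n,t}=E_n,\ \ \underline x_{n,t}\le x_{n,t}\le\overline x_{n,t}\Big\}.$$
A player with a single action is called *immobile*. She represents a base load.

Each $f_n$ is strictly convex in $x_n$. So the best response $\mathrm{BR}_n(x)$ is unique and continuous in $x$, and an NE exists [14]. Define the marginal costs
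$$F_{n,t}(x)=c_t(X_t)+x_{n,t}\,c_t'(X_t).$$
Then $y=\mathrm{BR}_n(x)$ if and only if $y\in\mathcal X_n$ and
$$\langle F_n(y,x_{-n}),\,v-y\rangle\ge u_n(v)-u_n(y)\qquad\forall v\in\mathcal X_n.\tag{1}$$

**Remark 1.** Under a constraint qualification, a variational equilibrium for a coupling constraint on $X$, as in [1], is an NE of the game in which the multiplier is charged as a toll. A toll is a linear utility, so our results for the random order hold at every given toll. Our periodic orbits persist when a slack coupling constraint is added.

### B. Orders of play

**Definition 2.** In *random order*, at each step an independent, uniformly chosen player $n$ replaces $x_n$ by $\mathrm{BR}_n(x)$. We write $x^k$ for the profile after $k$ steps. In *round robin with damping* $\beta\in(0,1]$, players $1,\dots,N$ move cyclically, and each replaces $x_n$ by $(1-\beta)x_n+\beta\,\mathrm{BR}_n(x)$.

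Given an NE $x^*$ and a profile $x$, we write
$$d_n=x_n-x_n^*,\qquad\delta=\sum_n d_n,\qquad w_n=\delta-d_n,\qquad e_n=\mathrm{BR}_n(x)-x_n^*.$$
We compare the profile $x^{[n]}=(\mathrm{BR}_n(x),x_{-n})$ with $x^{*[n]}=(x_n^*,x_{-n})$, in which player $n$ jumps to her equilibrium action. Let
$$P_{n,t}=\big(F_{n,t}(x^{[n]})-F_{n,t}(x^*)\big)e_{n,t},$$
$$W_t=\tfrac12\delta_t^2+\tfrac32\sum_n d_{n,t}^2,\qquad S_t=\delta_t^2+\sum_n d_{n,t}^2.$$

**Lemma 1.** For each $n$, we have $\sum_tP_{n,t}\le0$. Moreover,
$$W_t(x^{[n]})-W_t(x^{*[n]})=(w_{n,t}+2e_{n,t})\,e_{n,t},\qquad\sum_n\big(W_t(x)-W_t(x^{*[n]})\big)=S_t.$$

*Proof.* Write (1) at $x$ with $v=x_n^*$, and at $x^*$ with $v=\mathrm{BR}_n(x)$, and add the two inequalities. The identities follow by expanding the squares. ∎

## III. Convergence of Best-Response Dynamics

### A. Random order: the exact threshold

Let $N\ge2$ and $\kappa_N=2+\frac4{N-1}$. An NE is *locally attracting* if the probability of converging to it tends to one as the initial profile approaches it.

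**Theorem 1** (Threshold for the random order).

i) Let $x^*$ be an NE with $X_t^*c_t''(X_t^*)<\kappa_Nc_t'(X_t^*)$ for all $t$. There are $C>0$ and $\rho<1$ such that, with probability at least $1-C\|x^0-x^*\|^2$,
$$\|x^k-x^*\|^2\le C\rho^k\quad\text{for all }k.$$

ii) If a price $c$ satisfies $Xc''(X)>\kappa_Nc'(X)$ at some $X$, then some $N$-player game with price $c$ on every resource has an NE that is not locally attracting.

*Proof.* i) Put $s_t=c_t'(X_t^*)$, $D_{n,t}=x_{n,t}^*c_t''(X_t^*)/s_t$ and $V=\sum_ts_tW_t$. The map $F_n$ is $C^1$ and strongly monotone in $x_n$, so Lemma 1 gives $\|e_n\|=O(\|d\|)$. A first-order expansion, with indices omitted, then yields
$$P_{n,t}=s_t\big[(w+2e)e+D_{n,t}(w+e)e\big]+o(\|d\|^2).$$
Since $(w+e)e\ge-w^2/4$, Lemma 1 implies
$$V(x^{[n]})\le V(x^{*[n]})+\tfrac14\sum_ts_tD_{n,t}w_{n,t}^2+o(\|d\|^2).$$
By the Cauchy–Schwarz inequality applied to the players other than $n$,
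$$S_t\ge(w_{n,t}+d_{n,t})^2+d_{n,t}^2+\frac{w_{n,t}^2}{N-1}\ge\frac{\kappa_N}4\,w_{n,t}^2.$$
By assumption, $\sum_nD_{n,t}\le(1-\epsilon)\kappa_N$ for all $t$ and some $\epsilon>0$. Averaging over $n$ gives
$$\frac1N\sum_nV(x^{[n]})\le V(x)-\frac\epsilon N\sum_ts_tS_t+o(\|d\|^2).$$
As $W_t\le\frac32S_t$, there are $r>0$ and $\rho\in(0,1)$ such that the right side is at most $\rho V(x)$ whenever $V(x)\le r$. The process $\rho^{-k}V(x^k)$, stopped when it first exceeds $r$, is thus a nonnegative supermartingale. It exceeds $r$ with probability at most $V(x^0)/r$.

ii) Take $N$ resources. Player $n$ chooses $\xi\in[0,\xi_0]$, and places $X-\xi$ on resource $n$ and $2\xi/(N-1)$ on each other resource. If all players choose the same $\xi$, every load equals $X+\xi$. The derivative of a player's bill with respect to her own parameter is then
$$\psi(\xi)=c(X+\xi)+\big((\kappa_N-1)\xi-X\big)\,c'(X+\xi).$$
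We have $\psi'(0)=\kappa_Nc'(X)-Xc''(X)<0$. So for small $\xi_0$, a primitive of $\psi$ is concave, and we take it as every player's utility. Every symmetric profile is then an NE. These profiles form a segment of fixed points, none of which is locally attracting. ∎

### B. Random order: global convergence for quadratic prices

**Theorem 2** (Quadratic prices). Let $c_t(X)=b_t+\sigma_tX+q_tX^2$ with $\sigma_t>0$ and $q_t\ge0$. Let $\hat X_t$ be the largest feasible load on $t$, and let $\chi=\max_tc_t'(\hat X_t)/c_t'(0)$. The NE $x^*$ is unique, and from every initial profile the random order satisfies
$$\mathbb E\|x^k-x^*\|^2\le C\Big(1-\frac2{3\chi N}\Big)^k,$$
where $C$ does not depend on $k$. In particular, $x^k\to x^*$ almost surely.

*Proof.* Let $x^*$ be any NE. Fix a resource, omit its index, and write $A=X^*$ and $a_n=x_n^*$. Define
$$Q=A\delta^2+\tfrac29\delta^3+\sum_n(A+a_n)\,d_n^2.$$
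This is nonnegative because $\delta\ge-A$.

*Step 1: one player.* Omit $n$ as well, and let $y=a+e\ge0$ be the load placed by the best response. Since $P$ is linear in the price,
$$P=\sigma(w+2e)e+qP',\qquad P'=e\big[2A(w+2e)+(w+e)^2+2y(w+e)\big].$$
We claim that
$$Q(x^{[n]})-Q(x^{*[n]})\le P'+\tfrac13aw^2.\tag{2}$$
The right side minus the left side equals
$$\Theta=\tfrac13yw^2+\tfrac23(5y-2a)\,we+\Big(2A+\tfrac{25y-16a}9\Big)e^2.$$

If $w\ge0$, we use $A\ge a$ to get
$$\Theta\ge\tfrac13yw^2+\tfrac23(5y-2a)\,we+\tfrac{25y+2a}9e^2.$$
The middle term is negative only when $2a/5<y<a$. In that range $3(5y-2a)^2\le27y^2\le y(25y+2a)$, so the quadratic form in $(w,e)$ is nonnegative.

If $w<0$, we use $A\ge a-w$, which holds because the other players' load $A-a+w$ is nonnegative. This gives
$$\Theta\ge\tfrac13yw^2+\tfrac23(2y+a)\,we+\tfrac{25y+2a}9e^2.$$
The middle term is negative only when $y>a$. In that range
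$$y(25y+2a)-3(2y+a)^2=(y-a)(13y+3a)>0,$$
so the form is again nonnegative. This proves (2).

*Step 2: summing over players.* Using $\sum_na_n=A$ and $\sum_nd_n=\delta$, we obtain
$$\sum_n\Big[Q(x)-Q(x^{*[n]})-\tfrac13a_nw_n^2\Big]=\sum_n\Big[\big(a_n+\tfrac23x_n\big)\delta^2-\tfrac23(x_n-2a_n)\,\delta d_n+\tfrac29(x_n+2a_n)\,d_n^2\Big].\tag{3}$$
Each bracket on the right is a nonnegative form in $(\delta,d_n)$, because
$$2(3a_n+2x_n)(x_n+2a_n)-3(x_n-2a_n)^2=x_n^2+26a_nx_n\ge0.$$

*Step 3: contraction.* Let $V=\sum_t(\sigma_tW_t+q_tQ_t)$. Lemma 1, (2) and (3) give
$$\sum_nV(x^{[n]})\le NV(x)-\sum_t\sigma_tS_t.$$
Also $Q_t\le2\hat X_tS_t$, so $V\le\frac32\chi\sum_t\sigma_tS_t$. Hence each step multiplies $\mathbb EV$ by at most $1-\frac2{3\chi N}$. Finally, $V\ge\frac32\min_t\sigma_t\,\|x-x^*\|^2$. Uniqueness follows by starting from a second NE. ∎

### C. Round robin

**Theorem 3** (Classification for round robin). Let $\mathcal C$ be a set of prices, and fix $\beta\in(0,1]$.

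i) Round robin converges from every initial profile in every game with prices in $\mathcal C$ if and only if all prices in $\mathcal C$ are affine.

ii) It does so in every charging game without utilities and with prices in $\mathcal C$ if and only if one of the following holds:

- all prices in $\mathcal C$ are affine;
- for one constant $b$, all prices in $\mathcal C$ have the form $b+\alpha e^{\phi X}$, where $\alpha,\phi>0$ may vary.

When the condition fails, round robin has a nonconstant periodic orbit in a strongly monotone charging game with prices in $\mathcal C$. This game has linear utilities in case i) and none in case ii).

An unstable equilibrium could still attract every orbit, so we construct periodic orbits directly. The tool is a two-parameter form of bifurcation from a simple eigenvalue [15].

**Lemma 2.** Let $\Psi_\lambda$ map $L$-periodic sequences $(y_k)$ in $\mathbb R^m$ to such sequences. Assume that it commutes with the shift, is affine in $\lambda\in\mathbb R^2$, is $C^1$ near $y=0$, and satisfies $\Psi_\lambda(0)=0$. Define its *symbol* $\mathcal A(z,\lambda)$, for $z^L=1$, by
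$$D\Psi_\lambda(0)\,(z^kv)_k=\big(z^k\mathcal A(z,\lambda)v\big)_k.$$
Suppose that, for some $\lambda_0$ and some nonreal $z_0$ with $z_0^L=1$:

(a) the map $\lambda\mapsto\det\mathcal A(z_0,\lambda)\in\mathbb C$ vanishes at $\lambda_0$ and has an invertible derivative there;

(b) $\det\mathcal A(z,\lambda_0)\ne0$ for every $L$-th root of unity $z\notin\{z_0,\bar z_0\}$.

Then there is $v\ne0$ such that, for small $r>0$, the equation $\Psi_\lambda(y)=0$ has a solution with $\lambda=\lambda_0+o(1)$ and $y_k=r\operatorname{Re}(z_0^kv)+o(r)$.

*Proof.* See Appendix A. ∎

*Proof of Theorem 3.* **Sufficiency.** We exhibit a strictly convex function $\Phi$ whose minimizer in $x_n$ is $\mathrm{BR}_n(x)$. For prices $b_t+\sigma_tX$, take the known potential
$$\Phi=\sum_t\Big[b_tX_t+\tfrac{\sigma_t}2\Big(X_t^2+\sum_nx_{n,t}^2\Big)\Big]-\sum_nu_n(x_n).$$
For prices $b+\alpha_te^{\phi_tX}$, take
$$\Phi=\sum_t\Big[X_t\log\alpha_t+\tfrac{\phi_t}2X_t^2+\sum_n\int_0^{x_{n,t}}\log(1+\phi_t\xi)\,d\xi\Big].$$
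Then $\partial\Phi/\partial x_{n,t}=\log(F_{n,t}-b)$. On the sets of Example 1, a point minimizes a differentiable convex function if and only if no feasible transfer between two resources leads to a smaller partial derivative. This condition depends only on the ordering of the partial derivatives, so $\Phi$ has the required property.

In both cases, the only NE is the minimizer of $\Phi$. One round is a continuous map that strictly decreases $\Phi$ at every other profile. By compactness, every limit point of an orbit is the NE.

**Necessity.** *Step 1: three operating points.* To a price $c$ and a load $X>0$ we associate
$$p=c(X),\qquad s=c'(X),\qquad\gamma=c''(X)/s^2,\qquad q=p-1/\gamma\in[-\infty,\infty).$$
The function $q$ is continuous in $X$. It is identically $-\infty$ exactly for affine prices. It is identically $b$ exactly when $(\log(c-b))''=0$. So the condition in ii) says that $q$ takes a single value over all prices in $\mathcal C$ and all loads.

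Suppose that this condition fails. We choose pairs (price, load), indexed by $0,1,2$, such that $q_1>q_2$ and $p_0$ exceeds $p_1$ and $p_2$ by an arbitrarily small amount. There are two cases.

- If $q$ is nonconstant for some price, take all three loads near a point where $q$ is not locally constant.
- Otherwise, two prices have different constant values of $q$. Prices are unbounded, so we can arrange $p_1=p_2$. Pair $0$ is the first price at a slightly larger load.

In this situation, set $\iota=1$. For i), choose instead pair $1$ with $\gamma_1>0$, let pair $2$ be equal to it, choose pair $0$ at a slightly larger load, and set $\iota=0$.

Let $\mu=p_0+\vartheta$ with $\vartheta\ge0$ small, and let $a_i=1+(\mu-p_i)\gamma_i$. Since $\gamma_i/a_i=1/(\mu-q_i)$, both situations give
$$\gamma_1>0,\qquad\gamma_1/a_1\ne\iota\,\gamma_2/a_2.\tag{4}$$

*Step 2: the game.* There are three *hubs*, indexed modulo $3$, each using pair $0$. There are $K$ *cells*, where $K$ is a multiple of $3$. Cell $k$ has private resources $R_1,R_2,R_3$, using pairs $1,2,1$ respectively. It has four mobile players, each with a left and a right resource and a *level* on each:

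| player | left | right | levels (left, right) |
|---|---|---|---|
| 1 | hub $k$ | $R_1$ | $\mu,\ \mu$ |
| 2 | $R_1$ | $R_2$ | $\mu+\lambda_1,\ \mu+\iota\lambda_1$ |
| 3 | $R_2$ | hub $k+1$ | $\mu,\ \mu$ |
| 4 | $R_1$ | $R_3$ | $\mu+\lambda_2,\ \mu+\lambda_2$ |

Here $\lambda\in\mathbb R^2$ is small. In the reference profile, a player with level $\ell$ on a resource places $(\ell-p)/s$ on it. Immobile players complete each load to its prescribed value, so her marginal cost there is $\ell$. Her bounds are zero and twice her reference load, and she cannot use other resources. If $\iota=0$, player 2 has utility $\lambda_1$ per unit placed on $R_1$. The reference profile is therefore an NE.

The mobile loads can be made arbitrarily small by taking $p_0$ close to $p_1,p_2$ and, once $K$ is fixed, $\vartheta$ small. The base loads are then nonnegative. On each resource, the Jacobian of $F$ in the mobile variables $x$ has the quadratic form
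$$c'\big(\|v\|^2+(\mathbf 1^\top v)^2\big)+c''\,(x^\top v)(\mathbf 1^\top v)\ \ge\ \big(c'-\tfrac12c''\|x\|\big)\big(\|v\|^2+(\mathbf 1^\top v)^2\big).$$
So the game is strongly monotone.

*Step 3: the recurrence.* Cells move cyclically, and the players of a cell move in the order $1,2,3,4$. Let $y_k\in\mathbb R^4$ record how much the players of cell $k\bmod K$ have shifted from left to right, relative to the reference profile, after the $k$-th update of a cell.

For $\vartheta>0$, best responses near the reference profile are interior. They are characterized by equality of the left and right marginal costs, net of utility. These equations form a shift-invariant system $\Psi_\lambda(y)=0$, which is affine in $\lambda$ and $C^1$ in $y$. The equations also make sense for $\vartheta=0$.

On a resource where a player has level $\ell$, changes $\Delta x$ in her load and $\Delta X$ in the total load change her marginal cost, to first order, by
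$$s\big[\Delta x+(1+(\ell-p)\gamma)\,\Delta X\big].$$
The loads of $R_1$ and $R_2$ deviate by $Z_1=y^{(1)}-y^{(2)}-y^{(4)}$ and $Z_2=y^{(2)}-y^{(3)}$. Put
$$a_1'=a_1+\gamma_1\lambda_1,\qquad a_2'=a_2+\iota\gamma_2\lambda_1,\qquad a_1''=a_1+\gamma_1\lambda_2.$$
With the total hub loads frozen, the linearized equations of a cell have the matrix $J=J(\lambda)$ given by
$$Jy=\begin{pmatrix}(s_0+s_1)y^{(1)}+s_1a_1Z_1\\ (s_1+s_2)y^{(2)}-s_1a_1'Z_1+s_2a_2'Z_2\\ (s_2+s_0)y^{(3)}-s_2a_2Z_2\\ 2s_1y^{(4)}+s_1a_1''(y^{(4)}-Z_1)\end{pmatrix}.$$
The matrix $J(0)$ is symmetric positive definite, since its quadratic form is a positive diagonal form plus $s_1a_1Z_1^2+s_2a_2Z_2^2$.

After update $k$, the loads of hubs $k$ and $k+1$ deviate respectively by
$$\sum_{i=0}^{K/3-1}\big(y^{(3)}_{k-1-3i}-y^{(1)}_{k-3i}\big)\qquad\text{and}\qquad\sum_{i=0}^{K/3-1}\big(y^{(3)}_{k-3i}-y^{(1)}_{k-2-3i}\big).$$
Within a cell, a player sees the old values $y_{k-K}$ of those who move after her. Her undamped best response is her own coordinate of $y_k+(\beta^{-1}-1)(y_k-y_{k-K})$. The symbol is therefore
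$$\mathcal A=J-\eta U+h\,\sigma(z)\,\Gamma(z),\qquad\eta=1-z^{-K},\quad\sigma(z)=\sum_{i=0}^{K/3-1}z^{-3i},\quad h=s_0a_0.\tag{5}$$
The matrix $\Gamma(z)$ is zero except on coordinates $1$ and $3$, where it equals
$$\begin{pmatrix}1&-z^{-1}\\-z^{-2}&1\end{pmatrix}.$$
The matrix $U$ is the strictly upper triangular part of $J$, minus $\beta^{-1}-1$ times the diagonal part of $J+h\Gamma$. At $\lambda=0$, the matrix $\Delta=J-U-U^\top$ is thus diagonal and positive.

**Lemma 3.** Let $\vartheta=0$. For every large multiple $K$ of $3$, the symbol (5) satisfies (a) and (b) at some $\lambda_K$ and some nonreal root of unity $z_0$ with $z_0^K\ne1$, where $L$ is the order of $z_0$. Moreover, $\lambda_K\to0$ as $K\to\infty$.

*Proof.* See Appendix B. ∎

*Step 4: the periodic orbit.* Fix a large $K$. By the implicit function theorem, (a) and (b) still hold for small $\vartheta>0$, at a parameter close to $\lambda_K$. Fix such a $\vartheta$, and apply Lemma 2 with $r$ so small that all bounds remain slack. This gives a periodic orbit of round robin. It is nonconstant because $z_0^K\ne1$. ∎

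**Remark 2.** The parameters are tuned only to close the orbit exactly. By (a), every $z$ near $z_0$ makes the symbol singular for some $\lambda$. Choosing $|z|>1$ gives a linearly unstable NE, and this instability survives small changes of the data.

### D. Comparing the two orders

**Corollary 1.** i) In random order, every NE of every game with prices in $\mathcal C$ is locally attracting if and only if $Xc''(X)\le2c'(X)$ for all $c\in\mathcal C$ and $X\ge0$.

ii) Let $\mathcal C$ consist of the polynomial prices with nonnegative coefficients and degree at most $\nu$. Round robin always converges if and only if $\nu=1$. The random order always converges locally if and only if $\nu\le3$, and it always converges globally if $\nu\le2$.

*Proof.* Combine Theorems 1–3, noting that $\kappa_N>2$ and $\kappa_N\to2$. For these polynomials $Xc''\le(\nu-1)c'$, and the ratio $Xc''/c'$ tends to $\nu-1$ for $c=X+X^\nu$. ∎

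## IV. Application to Large Games and Demand Response

In the large games of [1], prices depend on the average load: the price of resource $t$ is $c_t(X_t/N)$. Assume that all actions lie in $[0,R]^T$, and that $0<m\le c_t'\le M$ and $c_t''\le\Lambda$ on $[0,R]$. Put $\chi=M/m$.

*a) Random order.* Since each player is small, no bound on the degree is needed.

**Theorem 4** (Large games). If $N\ge2\chi(R\Lambda/m)^2$, the NE $x^*$ is unique. There is a function $g(x)\ge\frac m{2N}\|x-x^*\|^2$ such that, from every initial profile, the random order satisfies
$$\mathbb E\,g(x^k)\le\Big(1-\frac1{4\chi N}\Big)^kg(x^0).$$

*Proof.* Let $x^*$ be an NE, and put $\mu=m/N$ and $s_t=c_t'(X_t^*/N)/N$. Define
$$\Phi(x)=\sum_t\Big[\int_0^{X_t}c_t(\xi/N)\,d\xi+\frac{s_t}2\sum_nx_{n,t}^2\Big]-\sum_nu_n(x_n),\qquad g=\Phi-\Phi(x^*).$$
By (1), $x^*$ minimizes $\Phi$. Hence $g\ge\frac\mu2(\|\delta\|^2+\|d\|^2)$.

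Let $G_n$ be the decrease of $\Phi$ under exact minimization in $x_n$. We bound it as for randomized coordinate descent [16]. The smooth part of $\Phi$ is $\mu$-strongly convex, and its Hessian in $x_n$ lies between $2\mu$ and $2\chi\mu$. Testing the points $x_n-\tau d_n$ with $\tau=1/(2\chi)$ gives
$$\sum_nG_n\ge\tau\Big(g(x)+\frac\mu2\|d\|^2\Big)-\tau^2\chi\mu\|d\|^2=\frac{g(x)}{2\chi}.$$

Let $y=\mathrm{BR}_n(x)$, and let $X^+$ be the load at $x^{[n]}$. By (1), $y$ minimizes $\Phi(\cdot,x_{-n})+\langle\varepsilon,\cdot\rangle$, where
$$\varepsilon_t=y_t\big(c_t'(X_t^+/N)/N-s_t\big).$$
By $2\mu$-strong convexity, $y$ misses the minimum of $\Phi(\cdot,x_{-n})$ by at most
$$\frac{\|\varepsilon\|^2}{4\mu}\le\frac{R^2\Lambda^2}{4\mu N^4}\|X^+-X^*\|^2\le\frac{R^2\Lambda^2}{2m^2N^2}\,g(x^{[n]})\le\frac{g(x^{[n]})}{4\chi N}.$$
Averaging over $n$, we get
$$\Big(1-\frac1{4\chi N}\Big)\frac1N\sum_ng(x^{[n]})\le\Big(1-\frac1{2\chi N}\Big)g(x).$$
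This implies the stated rate, and uniqueness follows as in Theorem 2. ∎

Thus about $4\chi$ best responses per player divide the expected error by $e$, whatever $N$ and $T$ are. The limit is the exact NE. No clustering of the players and no strong concavity of the utilities are required.

*b) Round robin.* The cyclic order can fail in the same regime, with three time periods and a fixed tariff.

**Proposition 1.** Let a price $c$ satisfy $\bar Xc''(\bar X)>\frac{8\pi}{\sqrt3}c'(\bar X)$ at some $\bar X$. For every large multiple $N$ of $3$, undamped round robin has a nonconstant periodic orbit in some $N$-player charging game with three periods. This game has the price $c(B+X_t/N)$ with $0<B<\bar X$, demands below $3\bar X$, and linear utilities.

*Proof.* Player $k$ uses periods $k$ and $k+1$ modulo $3$, with reference loads $\lambda=(x_l,x_r)$. Set $B=\bar X-(x_l+x_r)/3$, and choose linear utilities that make this profile an NE. Let $\kappa=c''(\bar X)/c'(\bar X)$, $a_l=1+\kappa x_l/N$ and $a_r=1+\kappa x_r/N$.

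As in (5), with $K=N$ and one player per cell, the symbol is a positive multiple of
$$2+\sigma(z)\big[a_l(1-z^{-1})+a_r(1-z^{-2})\big].$$
It has positive real part when $z^N=1$. Otherwise, write $z=e^{i\psi}$ and $z^N=e^{-i\varphi}$, and put $\nu=-1-2\cos\psi$. The symbol vanishes if and only if $(a_l+a_r)z+a_r=2\nu/\eta$, that is,
$$a_r-a_l=\nu\,(2+a_l+a_r),\qquad(a_l+a_r)\sin\psi=\nu\cot(\varphi/2).\tag{6}$$
The first equation determines $\cos\psi$, which gives (b). For nonreal $z$, the map $(a_l,a_r)\mapsto(a_l+a_r)z+a_r$ is invertible, which gives (a).

Take $\psi=2\pi/3+\theta$ with $\theta=2\pi/(N+\rho)$, so that $\varphi=\rho\theta$. Then $\nu\sim2\sqrt3\pi/N$, and (6) gives $a_l+a_r\to4/\rho$, uniformly for $\rho$ near $2$.

By hypothesis, we can fix $\xi$ with $4\sqrt3\pi<\xi<\frac32\kappa\bar X$. By continuity and the density of the rationals, there are rational $\rho\to2$ with $a_l+a_r=2+(2\xi+o(1))/N$. The first equation of (6) now gives
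$$\kappa x_l\to\xi-4\sqrt3\pi,\qquad\kappa x_r\to\xi+4\sqrt3\pi.$$
So $x_l$, $x_r$ and $B$ are positive for large $N$, and Lemma 2 applies. ∎

Since $8\pi/\sqrt3<15$, the proposition covers polynomial tariffs of degree at least $16$. For large $N$, Theorem 4 applies to the very same games.

## V. Conclusion

The order of play decides which prices can be used with best responses. A fixed cyclic order is safe only for affine prices or, in charging games without utilities, for exponentials with a common offset. A random order is locally safe up to the curvature at which equilibria can cease to be unique. It is globally safe for quadratic prices and for large games.

Several questions are not settled here. Theorem 1 is local, and global convergence for cubic prices remains open. Theorem 3 uses players restricted to two resources, so it does not classify the model of [5], in which everyone can use every link. Nondifferentiable block-rate tariffs, and the simultaneous adjustment of the multiplier of a coupling constraint, are also not covered.

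## Appendix A. Proof of Lemma 2: Existence of periodic solutions

By (a), the adjugate of $\mathcal A(z_0,\lambda_0)$ is nonzero. So this matrix has corank one, and its adjugate equals $v\ell$, where $v$ spans the kernel and the row vector $\ell$ spans the left kernel.

Define $H(r,\lambda,\hat y)=\Psi_\lambda(r\hat y)/r$, extended by $D\Psi_\lambda(0)\hat y$ at $r=0$. Since $\Psi$ is affine in $\lambda$ and $C^1$ in $y$, the map $H$ and its derivatives in $(\lambda,\hat y)$ are continuous. It vanishes at $(0,\lambda_0,\hat y^0)$, where $\hat y^0_k=\operatorname{Re}(z_0^kv)$.

By (b) and the discrete Fourier transform, $D_{\hat y}H$ has a real two-dimensional kernel at this point. Its range consists of the sequences whose Fourier coefficient at $z_0$ is annihilated by $\ell$. Applying $\ell$ to that coefficient of $D_\lambda H$ gives
$$\tfrac12\,\ell\,(D_\lambda\mathcal A)\,v=\tfrac12D_\lambda\det\mathcal A,$$
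which is invertible by (a).

Restrict $\hat y-\hat y^0$ to a complement of the kernel. The derivative of $H$ in $(\lambda,\hat y)$ is then bijective, and the implicit function theorem with parameter $r$ concludes the proof. ∎

## Appendix B. Proof of Lemma 3: The neutral mode

Let $\omega=e^{2\pi i/3}$ and $n_j=(1,0,-\omega^j,0)^\top$ for $j=0,1,2$. For $z^3\ne1$, we have $\sigma(z)=\eta/(1-z^{-3})$. Partial fractions turn (5) into
$$\mathcal A=J-\eta U+\frac{h\eta}3\sum_{j=0}^2\frac{n_jn_j^*}{1-\omega^j/z}.\tag{7}$$
Until Step 4, we treat $z$ and $\eta$ as independent variables, so $K$ plays no role. Put $b_j(\lambda)=\frac h3n_j^*J^{-1}n_j$. Note that $b_0$ is real and that $b_j(0)>0$.

*Step 1: the map $b_1:\mathbb R^2\to\mathbb C$ has an invertible derivative at $0$.* Let $G=J^{-1}$. We first check that $G_{31}$ and $G_{41}$ are nonzero at $\lambda=0$. Let $y$ be the first column of $G$, so that rows $2,3,4$ of $Jy$ vanish.

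- Row 3 makes $y^{(3)}$, and hence $y^{(2)}$, a positive multiple of $Z_2$.
- Row 2 then does the same for $Z_1$.
- Row 4 then does the same for $y^{(4)}$.

So $y^{(3)}=0$ or $y^{(4)}=0$ would force $y=0$, which is impossible.

The matrix $\hat J=\operatorname{diag}(a_1'/a_1,\,1,\,a_2'/a_2,\,a_1'/a_1'')\,J$ is symmetric. Therefore
$$\operatorname{Im}b_1=\frac h{2\sqrt3}(G_{31}-G_{13})=\frac h{2\sqrt3}\,(\hat J^{-1})_{31}\Big(\frac{\gamma_1}{a_1}-\iota\frac{\gamma_2}{a_2}\Big)\lambda_1.$$
By (4), at the origin this has a nonzero derivative in $\lambda_1$ and a zero derivative in $\lambda_2$.

For $\lambda_1=0$, we have $b_1=\frac h3n_1^*\hat J^{-1}n_1$. Only the entry $\hat J_{44}=2s_1a_1(1+1/a_1'')$ depends on $\lambda_2$, and its derivative is negative. Hence $\partial b_1/\partial\lambda_2$ is a positive multiple of $|G_{41}-\omega G_{43}|^2$. This is nonzero, since $G$ is real and $G_{41}\neq0$.

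*Step 2: an energy identity.* Let $\eta=1-e^{-i\varphi}\ne0$, so that $\operatorname{Re}(1/\eta)=\frac12$. At $\lambda=0$, (7) gives
$$2\operatorname{Re}\frac{y^*\mathcal Ay}\eta=y^*\Delta y+\frac h3\sum_j|n_j^*y|^2\Big(1+\frac{1-|z|^{-2}}{|1-\omega^j/z|^2}\Big).\tag{8}$$
Since $\Delta$ is positive definite, a singular $\mathcal A$ at $\lambda=0$ requires
$$|z|^{-2}-1\ge\epsilon\,\min_j|1-\omega^j/z|^2\tag{9}$$
for a constant $\epsilon>0$.

Moreover, only $J$ and $U$ depend on $\lambda$ in (7). So (8) has a second consequence. For each $\varphi_0>0$, there is a neighborhood of $\lambda=0$ on which $\mathcal A$ is invertible whenever $|z|=1$, $z^3\neq1$ and $\varphi_0\le|\varphi|\le\pi$.

*Step 3: uniqueness of the neutral mode.* Call $(z,\varphi)$ *neutral* if $|z|=1$, $z^3\ne1$, $0<|\varphi|\le\pi$ and $\mathcal A$ is singular. We show that, for each small $\lambda$, there is at most one neutral pair up to conjugation.

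By Step 2, we need only consider small $\varphi$. Then $z$ must be near some $\omega^j$, because elsewhere $\mathcal A=J+O(\eta)$. Let $\mathcal A_j$ be (7) without the $j$-th term of the sum. Then
$$(1-\omega^j/z)\det\mathcal A=\det\mathcal A_j\cdot\Big[1-\omega^j/z+\frac{h\eta}3\,n_j^*\mathcal A_j^{-1}n_j\Big].$$
By the implicit function theorem, the bracket has exactly one zero near $\omega^j$. This zero is simple and has the form
$$z_j(\eta,\lambda)=\omega^j\exp\big(-\eta\,g_j(\eta,\lambda)\big),\qquad g_j(0,\lambda)=b_j(\lambda),$$
with $g_j$ analytic.

Put $f_j(\varphi,\lambda)=\log|z_j(1-e^{-i\varphi},\lambda)|$. Then $f_j(0,\lambda)=0$ and $\partial_\varphi f_j(0,\lambda)=\operatorname{Im}b_j(\lambda)$. At $\lambda=0$, inequality (9) and $b_j(0)>0$ give $f_j\le-\epsilon'\varphi^2$ near $\varphi=0$, for some $\epsilon'>0$. Hence $\partial_\varphi^2f_j(0,0)<0$.

It follows that $f_j(\cdot,\lambda)$ is strictly concave on a fixed interval $[-\varphi_0,\varphi_0]$ for all small $\lambda$. It thus has at most one nonzero root there. For $j=0$ it has none, because $b_0$ is real. The neutral pairs for $j=2$ are the conjugates of those for $j=1$. This proves the claim.

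*Step 4: choice of $z_0$ and $\lambda_K$.* Choose rationals $\rho_K\to1/b_1(0)$, and set
$$\theta=\frac{2\pi}{K+\rho_K},\qquad z_0=\omega e^{i\theta}.$$
For large $K$, this is a nonreal root of unity with $z_0^K=e^{-i\rho_K\theta}\ne1$. The corresponding $\eta=1-z_0^{-K}$ tends to $0$, and $-i\theta/\eta\to b_1(0)$.

By Step 1 and the implicit function theorem, there are $\lambda_K\to0$ with $g_1(\eta,\lambda_K)=-i\theta/\eta$. This means that $z_1(\eta,\lambda_K)=z_0$. The determinant $\det\mathcal A(z_0,\lambda)$ equals $z_0-z_1(\eta,\lambda)$ times a nonvanishing smooth factor, and $D_\lambda g_1$ is invertible. This proves (a).

For (b), let $z\notin\{z_0,\bar z_0\}$ be an $L$-th root of unity. If $z^K\ne1$, then $z^3\ne1$, and Step 3 shows that $\mathcal A$ is invertible. If $z^K=1$, then (5) equals $J$ when $z^3\ne1$, and $J+\frac{hK}3n_jn_j^*$ when $z=\omega^j$. Both matrices have positive definite Hermitian part for small $\lambda$. ∎
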